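\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sym}{\textup{Sym}}
\newcommand{\Alt}{\textup{Alt}}
\newcommand{\Supp}{\textup{Supp}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title[Finitely presented MIF overgroups]{Finitely presented highly transitive and mixed identity free overgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finitely presented group $G$ embeds in a finitely presented group that is highly transitive, mixed identity free, and (locally finite)-by-$(G\oplus\Z^2)$. The factor $\Z^2$ cannot in general be replaced by $\Z$. This produces finitely presented mixed identity free groups that are elementary amenable, and others that are nonamenable without free subgroups. We also show that the factor $\Z$ in the embedding theorem of Hyde and Lodha for finitely generated groups can be removed whenever $G$ is infinite.
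\end{abstract}

\maketitle

\section{Introduction.}

A faithful action of a group on an infinite set $\Omega$ is \emph{highly transitive} if, for every $k\in\N$, it is transitive on the $k$-tuples of distinct points of $\Omega$. A group with such an action is itself called highly transitive. A group $H$ is \emph{mixed identity free} if for every nontrivial $W(x)\in H\ast\langle x\rangle$ there is an $h\in H$ with $W(h)\neq 1$. The two notions are linked by a theorem of Hull and Osin \cite[Theorem 5.9]{HO}: a countable highly transitive subgroup of $\Sym(\Omega)$ is mixed identity free unless it contains all finitely supported even permutations.

Hull and Osin asked for amenable groups with both properties. They pointed out that if finitely supported permutations are allowed, then Houghton's groups give highly transitive examples that are elementary amenable and even finitely presented. Jacobson \cite{Jac} found a finitely generated elementary amenable group that is mixed identity free. Hyde and Lodha \cite{HL} then proved a general embedding theorem: every finitely generated group $G$ embeds in a finitely generated, highly transitive, mixed identity free group which has a locally finite normal subgroup with quotient $G\oplus\Z$. Their groups, like those of \cite{Jac} and of the later article \cite{Lod}, are limits in the space of marked groups, and this method does not supply finite presentations.

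Our main theorem is the embedding theorem for finitely presented groups. It needs no assumption on the word problem.

\begin{thm}\label{main}
Every finitely presented group $G$ is a subgroup of a finitely presented group $H$ with the following properties:
\begin{enumerate}
\item There is a short exact sequence
$$1\to N\to H\to G\oplus\Z^2\to 1$$
in which $N$ is locally finite and $G\leq H$ maps identically to the first factor.
\item $H$ is highly transitive.
\item $H$ is mixed identity free.
\end{enumerate}
The statement becomes false if $\Z^2$ is replaced by $\Z$ or by the trivial group.
\end{thm}

Since $G$ is a retract of $H$, it is necessary that $G$ be finitely presented. Each of the classes below is closed under extensions and contains all locally finite and all abelian groups, which gives a first consequence.

\begin{cor}\label{cor1}
Let $G$ be a finitely presented group.
\begin{enumerate}
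\item If $G$ is (elementary) amenable, then it embeds in a finitely presented (elementary) amenable group that is highly transitive and mixed identity free.
\item If $G$ has no nonabelian free subgroup, then it embeds in a finitely presented, highly transitive, mixed identity free group with no nonabelian free subgroup.
\end{enumerate}
\end{cor}

As far as we know, no finitely presented elementary amenable mixed identity free group was known before. The closest example is the finitely presented simple amenable group of \cite{OAI}. It is an alternating full group of a minimal action on a Cantor set, so it is highly transitive on each orbit and mixed identity free, but it is not elementary amenable.

Finitely presented nonamenable groups without free subgroups were found by Ol'shanskii and Sapir \cite{OS}, and by Lodha and Moore \cite{LM}. Taking any of them as $G$ gives a finitely presented version of the examples in \cite[Corollary 1.3]{HL}.

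\begin{cor}\label{cor2}
There is a finitely presented nonamenable group without nonabelian free subgroups that is highly transitive and mixed identity free, and whose amenable radical is nontrivial.
\end{cor}

When only finite generation is required, an infinite group needs no abelian factor at all.

\begin{thm}\label{fg}
Let $G$ be an infinite finitely generated group, acting on itself by left multiplication. There is a finitely generated group $G\leq H\leq\Sym(G)$ such that:
\begin{enumerate}
\item $H=N\rtimes G$, where $N$ is locally finite and simple.
\item The action of $H$ on $G$ is highly transitive.
\item $H$ is mixed identity free.
\end{enumerate}
\end{thm}

Applied to $G\oplus\Z$, this recovers \cite[Theorem 1.1]{HL}. Unlike that theorem, it also preserves the property of being a torsion group. In Theorem \ref{main} one cannot ask for $N$ to be simple. It would then lie in every nontrivial normal subgroup of $H$, and a finitely presented group with this property has solvable word problem. We do not know whether $\Z$ would suffice in Theorem \ref{main} for all infinite $G$, or whether there is an analogue for type $F_n$ with $n\geq 3$.

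The group in Theorem \ref{main} is generated by $G$, a copy of Houghton's group, and reversible gates in the sense of Toffoli \cite{Tof}, some of which read and modify a point of a compact $G$-space. Several ideas in the proof come from elsewhere. Adding controls by commutators and borrowing a spare wire are standard for circuits \cite{Bar,BKS}. Propagating relations with an endomorphism goes back to Baumslag \cite{Bau}, and our use of transvections imitates the finite presentation of Steinberg groups \cite{KM}. Proving that a kernel is central and then computing a Schur multiplier is familiar from algebraic $K$-theory \cite{Mil}, and is also the plan of \cite{OAI}. Theorem \ref{fg} uses the doubling idea of \cite{HL}, with right translations in place of their central element.

\section{The construction.}\label{sec:con}

We will often use two elementary facts.
\begin{enumerate}
\item[(A)] If $P$ is a perfect group and $Y_1,Y_2$ are finite sets, then $P^{Y_1\times Y_2}$ is generated by the subgroups $P^{Y_1}$ and $P^{Y_2}$ of functions of one variable. (Take commutators of functions supported at one point of $Y_1$ and at one point of $Y_2$.)
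\item[(B)] A finite set of $3$-cycles whose supports form a connected hypergraph generates the alternating group on the union of the supports.
\end{enumerate}

Let $G$ be a finitely presented group with a finite symmetric generating set $S$. For now $G$ is infinite. The simpler variant for finite $G$ is described after the definition of $H$. Let $A$ be a finite field of characteristic $2$ and order $q\geq\max(8,4|S|+5)$.

A \emph{label} is an element $(g,i)$ of $G\times\{1,2,3,4\}$, and $i$ is its \emph{colour}. There are two \emph{types}: labels of colour $1$ or $2$ are \emph{write} labels, and those of colour $3$ or $4$ are \emph{read} labels. Let $U$ and $V$ be the $A$-vector spaces whose bases are the write labels and the read labels respectively. The group $G$ acts on both by left multiplication. Put
$$B=\{(\xi,\beta)\mid \xi:V\to A\text{ is linear},\ \beta:U\times V\to A\text{ is bilinear and $G$-invariant}\}.$$
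A point of $B$ is specified by arbitrary functions $\xi_j,\beta_{ij}:G\to A$, for $i\in\{1,2\}$ and $j\in\{3,4\}$, through
$$\xi((g,j))=\xi_j(g)\qquad \beta((g,i),(g',j))=\beta_{ij}(g^{-1}g').$$
We give $B$ the product topology. The group $U\rtimes G$ acts on it by
$$u\cdot(\xi,\beta)=(\xi+\beta(u,\cdot),\beta)\qquad g\cdot(\xi,\beta)=(\xi\circ g^{-1},\beta).$$

For a colour $i$, let $i'$ be the other colour of the same type. For $\gamma\in S$, define linear automorphisms of $U\oplus V$ by
$$\mu_{i,\gamma}:(g,i)\mapsto(g\gamma,i)\qquad \tau_i:(g,i)\mapsto(g,i)+(g,i')\qquad(g\in G),$$
with all labels of the other colours fixed. List these maps and the identity, with repetitions, as $(\lambda_a)_{a\in A}$, where $\lambda_0=id$. The list is closed under inverses. The group $\Lambda$ that it generates acts on $B$ by $\lambda\cdot(\xi,\beta)=(\xi\circ\lambda^{-1},\beta\circ(\lambda^{-1}\times\lambda^{-1}))$. This action commutes with $G$, and $\lambda$ conjugates $u\in U$ to $\lambda(u)$.

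\begin{lemma}\label{base}
The actions on $B$ have the following properties:
\begin{enumerate}
\item No nontrivial element of $U\rtimes G$ fixes a nonempty open set pointwise.
\item There is a $G$-fixed point $b_0$ for which $\{\lambda u\cdot b_0\mid\lambda\in\Lambda,u\in U\}$ is dense.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element $ug$ acts linearly, so it is enough to see that its fixed subspace has infinite codimension. If $g\neq 1$, then $(\xi,0)$ is fixed only when $\xi$ is $g$-invariant, and this has infinite codimension because $G$ is infinite. If $g=1$ and $u\neq0$, then a fixed point satisfies $\beta(u,v)=0$ for every read label $v$. Each of these conditions is nontrivial, and infinitely many of them involve pairwise disjoint finite sets of the values $\beta_{ij}(x)$.

(2) Choose $\beta$ so that every finite pattern occurs in a left translate of the function $(\beta_{ij}):G\to A^4$, and let $b_0=(0,\beta)$. Let $\gamma,\gamma'\in G$. Apply to $b_0$ the element $u=(\gamma^{-1},1)$, followed by the element of $\Lambda$ that multiplies all write labels on the right by $\gamma'$. The result $(\xi',\beta')$ has $\xi'_j(x)=\beta_{1j}(\gamma x)$ and $\beta'_{ij}(x)=\beta_{ij}(\gamma'x)$. Such points are dense.
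\end{proof}

We now pass to $B\times A^{\Z}$, whose points we write as $(b,c)$ with $b=(\xi,\beta)$. The elements of $\Z$ are called \emph{wires}. For a nonempty finite set $J$ of wires, let $P_J=\Alt(A^J)$, acting on the letters $(c_j)_{j\in J}$. Note that $P_J\leq P_{J'}$ when $J\subseteq J'$. We omit the braces around singletons.

Let $f:A\to P_J$ be any function, and let $e:B\times A^\Z\to A$ be a continuous function that does not depend on the wires in $J$. Let $h:A^J\to A$ be \emph{balanced}, meaning that its values sum to zero, and let $u\in U$. Define homeomorphisms
$$f[e]:(b,c)\mapsto\big(b,\,f(e(b,c))\cdot c\big)\qquad h[u]:(b,c)\mapsto\big((h(c|_J)u)\cdot b,\,c\big).$$
For $v\in V$ we abbreviate $f[\xi(v)]$ to $f[v]$. Constant functions $h$ are balanced, since $q$ is even. There are three kinds of \emph{gates}:
\begin{enumerate}
\item \emph{Pure gates} are the elements of $P_J$ with $|J|\leq2$. They have no label.
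\item \emph{Read gates} are the maps $f[v]$ with $|J|=1$ and $v$ a read label.
\item \emph{Write gates} are the maps $h[u]$ with $|J|=1$ and $u$ a write label.
\end{enumerate}
In each case $J$ is the set of wires of the gate. For a finite set $L$ of labels, let $K(L,J)$ be generated by the gates with wires in $J$ that are pure or have a label in $L$. Let $N_0$ be the union of the groups $K(L,J)$.

The \emph{coordinates} of $(L,J)$ are the functions $c_j$, $\xi(v)$ and $\beta(u,v)$ on $B\times A^\Z$, where $j\in J$, $u\in L$ is a write label and $v\in L$ is a read label. Let $E$ be the set of these functions, so that $\beta(u,v)$ and $\beta(gu,gv)$ count as one coordinate, and put $Y=A^E$. Each $y\in Y$ specifies a nonempty clopen subset of $B\times A^\Z$, which we call a \emph{cell} and identify with $y$. Let $\Delta=\langle L\cap U\rangle\oplus A^J$, where the first summand is the linear span and the second acts on the wires in $J$ by addition. This finite elementary abelian $2$-group permutes the cells. By Lemma \ref{base}(1), an element of $\Delta$ is determined by its restriction to any one cell.

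Finally, for $x\in K(L,J)$, a wire $p\notin J$ and $a\in A$, let $x|_{p=a}$ act as $x$ where $c_p=a$, and trivially elsewhere.

\begin{lemma}\label{finite}
The group $K=K(L,J)$ has the following properties:
\begin{enumerate}
\item It contains $h[u]$ for all balanced $h:A^J\to A$ and all write labels $u\in L$. It also contains every map $(b,c)\mapsto(b,\theta(b)\cdot c)$ such that $\theta:B\to P_J$ depends only on coordinates in $E$.
\item If $x\in K$ and $p\notin J$, then $x|_{p=a}\in K(L,J\cup\{p\})$.
\item On each cell $y$, each $x\in K$ agrees with a unique $\delta(x,y)\in\Delta$.
\item $K$ is finite and perfect. Its image in $\Sym(Y)$ is the product of the groups $\Alt(O)$ over the $\Delta$-orbits $O\subseteq Y$, and the kernel is a $2$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (A), the pure gates generate every map that applies to one wire an even permutation depending on the other wires in $J$. By (B), they generate $P_J$. Conjugating read gates by the simple group $P_J$ now gives $f[v]$ for all $f:A\to P_J$. A constant write gate conjugates $f[v]$ to $f[\xi(v)+\beta(u,v)]$, and (A) gives all the maps $\theta$.

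Let $0\neq\kappa\in A$, and take a write gate $h[u]$ such that $h$ equals $\kappa$ on two letters and $0$ on the others. Let $\sigma\in P_J$ be a $3$-cycle of points where $h$ has the values $\kappa,0,0$. Then $K$ contains $(h+h\circ\sigma)[u]$, and $h+h\circ\sigma$ is $\kappa$ times the indicator of two points of $A^J$. The $P_J$-translates of such functions generate the group of balanced functions.

Both (2) and (3) need only be checked on gates, where they follow from (1) and the definitions.

(4) Finiteness follows from (3). For a label $w$, the group $K(w,j)$ is either $\Alt(A)^A$ with $P_j$ as its diagonal, or the semidirect product of the balanced functions on $A$ with $P_j$. In both cases
\begin{equation}\label{eq:perfect}
[K(w,j),P_j]=K(w,j).
\end{equation}
So $K$ is generated by perfect groups. By (3), its image lies in $\prod_O\Alt(O)$ and the kernel has exponent at most $2$. Write $Y=Y'\times A^J$. By (1), the image contains $\Alt(\{y'\}\times A^J)$ for each $y'\in Y'$. Conjugating by $h[u]$, where $h$ is $\kappa$ times the indicator of two points, gives a $3$-cycle that meets both $\{y'\}\times A^J$ and $\{(\kappa u)\cdot y'\}\times A^J$. Now apply (B).
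\end{proof}

An element $\lambda$ of $G$ or of $\Lambda$ commutes with the pure gates, and conjugates $f[v]$ and $h[u]$ to $f[\lambda v]$ and $h[\lambda u]$. So it normalizes $N_0$, by Lemma \ref{finite}(1). Permutations of the wires also normalize $N_0$. Let $z$ be the permutation $j\mapsto j+1$, and let $\Sigma$ be the group of finitely supported permutations of the wires. Exchanging two wires is an even permutation of $A^2$, so $\Sigma\leq N_0$.

All these groups act on $X=B\times A^\Z\times A^\N$, trivially on the last factor. Let $\iota:\Z\to\Z\setminus\{0\}$ be the bijection with $\iota(j)=j$ for $j\geq1$ and $\iota(j)=j-1$ for $j\leq0$. Define a homeomorphism $t$ of $X$ by
$$t(b,\,c,\,d_0d_1\ldots)=(\lambda_{c_0}^{-1}\cdot b,\ c\circ\iota,\ c_0d_0d_1\ldots).$$
Thus $t$ moves the letter on wire $0$ to the last factor, and uses it as an instruction for changing $b$. It commutes with $G$. For $x\in N_0$, let $\iota x$ denote $x$ with its wires renamed by $\iota$. Then
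\begin{equation}\label{eq:t}
t^{-1}xt=\prod_{a\in A}\big(\lambda_a(\iota x)\lambda_a^{-1}\big)|_{0=a}.
\end{equation}
For a permutation $\pi$ of the wires, $t^{-1}\pi t$ is the permutation $\iota\pi\iota^{-1}$, extended to fix $0$. In particular
$$t^{-1}N_0t\leq N_0\qquad t^{-1}\Sigma t\leq\Sigma\qquad t^{-1}zt\in z\Sigma.$$
The groups in Theorem \ref{main} are
$$H=\langle N_0,G,z,t\rangle\qquad N=\bigcup_{k\geq0}t^kN_0t^{-k}.$$

When $G$ is finite we use no labels, take $B=\{b_0\}$ to be a point, and take every $\lambda_a$ to be the identity. We choose $q>|G|$, let $G$ permute the set $A$ faithfully while fixing $0$, and let it act on $X$ letter by letter. Again $G$ normalizes $N_0$ and commutes with $z$ and $t$, and we define $H$ and $N$ by the same formulas. The next three propositions cover both cases.

\begin{prop}\label{exact}
$N$ is a locally finite normal subgroup of $H$, and $(g,i,j)\mapsto gz^it^jN$ is an isomorphism from $G\oplus\Z^2$ to $H/N$.
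\end{prop}

\begin{proof}
By Lemma \ref{finite}, $N$ is an increasing union of locally finite groups. It is normalized by $G$ and $t$, and also by $z$, because $t^{-k}zt^k\in z\Sigma$ for $k\geq0$. Since $[z,t]\in\Sigma$, the given map is a surjective homomorphism.

Suppose that $gz^it^j\in N$. An element of $N$ changes letters only in a fixed finite set of positions in $\Z\sqcup\N$. Testing on configurations with one nonzero letter shows that $i=j=0$. If $G$ is finite, the same test shows that $g=1$. If $G$ is infinite, then $g\in N_0$, as $g$ commutes with $t$. By Lemma \ref{finite}(3), $g$ agrees with an element of $U$ on a nonempty open subset of $B$. Hence $g=1$ by Lemma \ref{base}(1).
\end{proof}

Let $\omega\in X$ be the point with first entry $b_0$ and all letters equal to $0$, and let $\Omega=H\cdot\omega$.

\begin{prop}\label{HT}
The orbit $\Omega$ is dense in $X$, and the action of $H$ on $\Omega$ is highly transitive.
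\end{prop}

\begin{proof}
The orbit $\Omega_0=N_0\cdot\omega$ consists of the points $(u\cdot b_0,c,00\ldots)$ with $u\in U$ and $c$ finitely supported. Any finite subset of $\Omega_0$ lies in $\Delta\cdot\omega$ for some $(L,J)$. Adding read labels to $L$ does not change $\Delta$, so we can arrange that the points of $\Delta\cdot\omega$ lie in distinct cells. By Lemma \ref{finite}, $K(L,J)$ then preserves $\Delta\cdot\omega$ and induces its alternating group. So $N_0$ is $k$-transitive on $\Omega_0$ for every $k$. Since $G$, $z$ and $t$ fix $\omega$, the set $\Omega=N\cdot\omega$ is the increasing union of the sets $t^n\cdot\Omega_0$. Therefore $N$ is $k$-transitive on $\Omega$ for every $k$.

The set $t^n\cdot\Omega_0$ consists of the points
$$(\lambda_{a_n}^{-1}\cdots\lambda_{a_1}^{-1}u\cdot b_0,\ c,\ a_n\ldots a_100\ldots)$$
with $a_1,\ldots,a_n\in A$, $u\in U$ and $c$ finitely supported. If we prescribe a prefix of the last entry, then the remaining letters can still be chosen so that $\lambda_{a_n}^{-1}\cdots\lambda_{a_1}^{-1}$ is any given element of $\Lambda$. So $\Omega$ is dense by Lemma \ref{base}(2), and the action on $\Omega$ is faithful.
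\end{proof}

\begin{prop}\label{MIF}
The group $H$ satisfies no nontrivial mixed identity.
\end{prop}

\begin{proof}
A nontrivial element of $H$ moves every point of some nonempty open subset of $X$. This set meets $\Omega$ in infinitely many points, since $\Omega$ is dense and $X$ has no isolated points. The theorem of Hull and Osin quoted in the introduction now applies.
\end{proof}

\section{Finite presentability.}

The main work is to prove the following.

\begin{prop}\label{FP}
The group $H$ is finitely presented.
\end{prop}

If $G$ is finite, then the group built from the trivial group with the same $A$ has finite index in $H$. So we assume that $G$ is infinite or trivial. In the trivial case every statement about labels is vacuous. We first find an infinite presentation of $N_0$, and then derive it from finitely many relations of $H$. In both steps the next lemma lets us work modulo the centre.

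\begin{lemma}\label{schur}
A surjection from a perfect group onto $N_0$ with central kernel is an isomorphism.
\end{lemma}

\begin{proof}
By the five-term exact sequence, the kernel is a quotient of $H_2(N_0;\Z)$. So it is enough to show that the inclusion of each $K=K(L,J)$ in $N_0$ is zero on $H_2$. By Lemma \ref{finite}(4), $K$ has the same homology over $\Z[1/2]$ as a product of alternating groups of degree at least $8$. These have Schur multiplier $\Z/2$, so $H_2(K;\Z)$ is a finite $2$-group, killed by some $q^n$.

Take distinct wires $p_1,\ldots,p_n\notin J$. The inclusion of $K$ is the product of the $q^n$ homomorphisms $x\mapsto x|_{p_1=a_1}\cdots|_{p_n=a_n}$. These have commuting images and are conjugate in $N_0$. As $K$ is perfect, the K\"unneth formula shows that the inclusion induces on $H_2$ the sum of $q^n$ equal maps, which is zero.
\end{proof}

From now on we regard a gate as a formal symbol, which records its label if it has one, an ordered list of its wires, and the permutation or function defining it. Let $F$ be the free group on these symbols, and let $F(L,J)$ be generated by those that were used to generate $K(L,J)$. The group $G\times\Sigma$ permutes the gates with finitely many orbits. For each gate $x$, each wire $p$ that it does not use, and each $a\in A$, choose a word $x|_{p=a}$ for the corresponding element of $N_0$. By Lemma \ref{finite}(2), this word need involve no label except that of $x$, and no wires except $p$ and those of $x$. Make these choices $(G\times\Sigma)$-equivariantly, and extend $x\mapsto x|_{p=a}$ to a homomorphism on the words that avoid $p$.

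Call $(L,J)$ \emph{small} if $|J|\leq5$ and the labels in $L$ have distinct colours. A \emph{family} on $J$ is a collection of subgroups of one of the two forms
$$M(u)=\langle h[u]\rangle\quad(u\in U)\qquad\text{or}\qquad M(v)=\{f[v]\mid f:A\to P\}\quad(v\in V),$$
where $h:A^J\to A$ is a fixed balanced function and $P\leq P_J$ is a fixed perfect group. Using (A) in the second case, every family satisfies
\begin{equation}\label{eq:add}
M(w+w')\leq\langle M(w),M(w')\rangle.
\end{equation}
Consider the following relations, all of which hold in $N_0$.
\begin{enumerate}
\item[(R1)] For small $(L,J)$, each word in $F(L,J)$ that is trivial in $K(L,J)$ is trivial.
\end{enumerate}
In a quotient of $F$ satisfying (R1), each element of a small $K(L,J)$ has a well defined \emph{lift}, which does not change when $(L,J)$ is enlarged to another small pair. We use the same notation for an element and its lift.
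\begin{enumerate}
\item[(R2)] For a write label $u$, a read label $v$, $g\in G$ and $f:A\to P_j$, the lifts of $f[\beta(u,v)]$ from $K(\{u,v\},j)$ and from $K(\{gu,gv\},j)$ are equal.
\item[(R3)] Let $|J|\leq 5$, and let $L$ contain at most one label of each type. If $x\in K(L,J)$ commutes in $N_0$ with every member of a family $M$ on $J$, then its lift commutes with the lift of $M(w)\leq K(w,J)$, for each label $w$ of the relevant type.
\item[(R4)] $[x|_{p=a},x'|_{p=a'}]=1$ for all gates $x,x'$ that avoid $p$, and all $a\neq a'$.
\end{enumerate}
For a word $x$ avoiding $p$ and for $\sigma\in P_p$, the relations (R4), together with (R1) for $|L|\leq1$, imply that
\begin{equation}\label{eq:control}
x=\prod_{a\in A}x|_{p=a}\qquad\qquad \sigma\,(x|_{p=a})\,\sigma^{-1}=x|_{p=\sigma(a)}.
\end{equation}

\begin{prop}\label{pres}
Let $\Gamma$ be the quotient of $F$ by \textup{(R1)--(R4)}. Then $\Gamma\to N_0$ is an isomorphism.
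\end{prop}

We prepare the proof with three lemmas about $\Gamma$. Fix an arbitrary finite pair $(L,J)$, with its $E$, $Y$ and $\Delta$, and fix a wire $p\notin J$. Let $C_a\leq\Gamma$ be the image of $F(L,J)$ under $x\mapsto x|_{p=a}$. These groups commute with one another. By \eqref{eq:control}, each $x\in F(L,J)$ normalizes $C_a$ and acts on it in the same way as $x|_{p=a}$.

For $e\in E$, let $Q_e\cong\Alt(A)^A$ be the lift of $\{f[e]\mid f:A\to P_p\}$. We take this lift from the small pair consisting of $p$ and the labels or the wire that define $e$. By (R2), it depends only on the function $e$. Let $Q=\langle Q_e\mid e\in E\rangle$. By (A), the image of $Q$ in $N_0$ is the group $\Alt(A)^Y$ of all maps that apply to wire $p$ an even permutation depending on the cell.

\begin{lemma}\label{boolean}
The kernel of $Q\to\Alt(A)^Y$ is central in $Q$.
\end{lemma}

\begin{proof}
Fix $e\in E$ and a further wire $p'\notin J\cup\{p\}$. Translations of $A$ are even, so the map that adds $e$ to the letter on $p'$ has the form $f[e]$ with $f:A\to P_{p'}$. Let $r$ be its lift.

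We claim that $r$ commutes with every $Q_{e'}$. This is true in $N_0$. If $e$ or $e'$ is a wire coordinate, then it follows in $\Gamma$ from (R1). If one of them has the form $\xi(v)$, it follows from (R3). If both have the form $\beta(u,v)$, then $r$ commutes with every gate whose only wire is $p$, by (R1) and (R3), because no gate changes $\beta$. These gates generate a group containing $Q_{e'}$, which proves the claim.

Write $Q_e=\prod_{a\in A}Q_{e,a}$, where $Q_{e,a}\cong\Alt(A)$ is the factor supported on $\{e=a\}$. Let $R_{e,a}$ be the normal closure of $Q_{e,a}$ in $Q$. We show next that
\begin{equation}\label{eq:R}
[R_{e,a},R_{e,a'}]=1\qquad\text{for }a\neq a'.
\end{equation}
For $i\in A$, let $C'_i$ be the image of $F(L,J\cup\{p\})$ under $x\mapsto x|_{p'=i}$. The group $Q$ normalizes each $C_i'$ and commutes with $r$, so it normalizes the groups
$$D_{i,k}=C'_i\cap rC'_kr^{-1}\qquad(i,k\in A).$$
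By (R4), these groups commute for distinct pairs $(i,k)$. Let $x\in Q_{e,a}$, written as a word over its small pair, and put $x_i=x|_{p'=i}$. By (R1) we have $rx_ir^{-1}=x_{i+a}$, so $x_i\in D_{i,i-a}$. Since $x=\prod_ix_i$, we conclude that $R_{e,a}\leq\prod_iD_{i,i-a}$. This gives \eqref{eq:R}.

The normal subgroup $\prod_aR_{e,a}$ contains $P_p$, which normally generates every $Q_{e'}$. Hence $Q=\prod_aR_{e,a}$ for each $e$. Now $Q$ is perfect, and commutators of normal subgroups distribute over products. Expanding an iterated commutator $[Q,\ldots,Q]$, with one entry for each $e\in E$, shows that $Q$ is generated by the subgroups
$$R_y=\bigcap_{e\in E}R_{e,y(e)}\qquad(y\in Y).$$
By \eqref{eq:R}, the element $f[e]\in Q_e$ acts on $R_y$ by conjugation as $f(y(e))\in P_p$ does. So every element of $Q$ acts on $R_y$ as the $y$-component of its image in $\Alt(A)^Y$. In particular, the kernel centralizes every $R_y$.
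\end{proof}

Let $Q(y)$ be the commutator subgroup of the preimage in $Q$ of the $y$-th factor of $\Alt(A)^Y$. Lemma \ref{boolean} has two consequences. First, the groups $Q(y)$ generate the perfect group $Q$. Second, a subgroup of $Q$ whose image contains the $y$-th factor must contain $Q(y)$.

Choose an $\mathbb F_2$-basis of $\Delta$ consisting of gates. We use translations of single wires in $J$, and constant write gates on one fixed wire $j_0\in J$. For $\delta\in\Delta$, let $\wt\delta\in F(L,J)$ be the product, in a fixed order, of the basis gates whose sum is $\delta$. Put $\delta^0=\wt\delta|_{p=0}\in C_0$.

\begin{lemma}\label{transl}
The map $\delta\mapsto\delta^0$ is a homomorphism, and $\wt\delta\,Q(y)\,\wt\delta^{-1}=Q(\delta\cdot y)$.
\end{lemma}

\begin{proof}
For basis gates $x$, the elements $x|_{p=0}$ are involutions by (R1). Two of them commute by (R1) if one is pure, and by (R3) otherwise. This proves the first statement.

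For the second, it suffices to show that each basis gate $x$, which is an involution, conjugates each $Q_e$ into $Q$. If $x$ is pure or $e$ is a wire coordinate, then $x$ normalizes $Q_e$ by (R1). Suppose that $x$ has the write label $u$. If $e=\xi(v)$, then $xQ_ex^{-1}\leq\langle Q_{\xi(v)},Q_{\beta(u,v)}\rangle$ by (A) and (R1). If $e=\beta(u',v)$, then $x$ centralizes $Q_e$ by (R3).
\end{proof}

\begin{lemma}\label{track}
For $x\in F(L,J)$ and $y\in Y$, the element
$$\varepsilon(x,y)=(\delta(x,y)^0)^{-1}\,(x|_{p=0})\in C_0$$
centralizes $Q(y)$.
\end{lemma}

\begin{proof}
Let $Q_e^*\leq Q_e$ consist of the $f[e]$ such that all values of $f$ fix $0\in A$. In $N_0$ these elements are supported on $\{c_p\neq0\}$. We first note that $C_0$ centralizes $Q_e^*$. Indeed, for a gate $x$, the element $x|_{p=0}$ commutes with $Q_e^*$ by (R1) if $x$ is pure or $e$ is a wire coordinate. Otherwise $x|_{p=0}$ lies in a member of a family whose members are all supported on $\{c_p=0\}$, and (R3) applies.

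Now let $x$ be a gate or the inverse of a gate. Let $E_x\subseteq E$ consist of the coordinates of its wires, together with $\xi(v)$ if $x$ has the read label $v$. Let $T$ be the union of the cells that agree with $y$ on $E_x$. The map $x$ agrees with $\delta(x,y)$ on all of $T$, so the image of $\varepsilon(x,y)$ in $N_0$ fixes $T$ pointwise. The element $\varepsilon(x,y)$ and the groups $Q_e$ for $e\in E_x$ all come from one small pair, which uses the label of $x$, the wires of $x$, and the wires $j_0$ and $p$. By (A), these $Q_e$ generate a group containing the copy $P^T$ of $\Alt(A)$ that acts on wire $p$ over $T$ and trivially elsewhere. By (R1), $\varepsilon(x,y)$ centralizes $P^T$.

So $\varepsilon(x,y)$ centralizes the subgroup of $Q$ generated by $P^T$ and all the $Q_e^*$. By (A), the image of this subgroup contains $\Alt(A\setminus\{0\})^Y$. Conjugating by $P^T$, we see that the image contains the whole $y$-th factor of $\Alt(A)^Y$. Hence the subgroup contains $Q(y)$, as required.

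For longer words we use induction. Let $x=x''x'$ and $\delta=\delta(x',y)$, so that $\delta(x,y)=\delta(x'',\delta\cdot y)\,\delta$. Lemma \ref{transl} gives
$$\varepsilon(x,y)=\big((\delta^0)^{-1}\,\varepsilon(x'',\delta\cdot y)\,\delta^0\big)\,\varepsilon(x',y).$$
Conjugation by $\delta^0$ agrees on $C_0$ with conjugation by $\wt\delta$. So the first factor centralizes $\wt\delta^{-1}Q(\delta\cdot y)\wt\delta=Q(y)$, and the second does too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pres}]
Let $x\in F(L,J)$ be trivial in $N_0$. Then every $\delta(x,y)$ is trivial, so $x|_{p=0}$ centralizes $Q$ by Lemma \ref{track}. In particular it centralizes $P_p$, and by \eqref{eq:control} the elements $x|_{p=a}$ are all equal. Their common value lies in every $C_a$, so it commutes with every $C_a$. By \eqref{eq:control} again, $x$ commutes with the image of $F(L,J)$. As $(L,J)$ can be taken arbitrarily large, $x$ is central in $\Gamma$. The group $\Gamma$ is perfect by (R1) and Lemma \ref{finite}(4), so Lemma \ref{schur} finishes the proof.
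\end{proof}

We return to $H$. Write $\sigma_j=(j\ \,j+1)\in\Sigma$. Call a gate \emph{basic} if its list of wires is $(1)$ or $(1,2)$, and it is pure or has a label of the form $(1,i)$. The basic gates form a finite set of representatives for the $(G\times\Sigma)$-orbits of gates.

The group $\langle\Sigma,z,t\rangle$ acts on the letters in $A^{\Z\sqcup\N}$ by permuting their positions. An element of the kernel of this action has zero exponent sums in $z$ and $t$, so it lies in some $t^k\Sigma t^{-k}$ and is trivial. The image is Houghton's group of eventual translations of three rays, which is finitely presented \cite[\S5]{Bro}. Thus
$$H_1=G\times\langle\Sigma,z,t\rangle$$
is finitely presented.

Let $\wh H$ be the free product of $H_1$ with the free group on the basic gates. It maps onto $H$. To \emph{impose} finitely many relations that are true in $H$ means to replace $\wh H$ by the corresponding quotient, which is still finitely presented and still maps onto $H$. We will do this finitely many times, and then show that $\wh H\to H$ is an isomorphism. The following property of $H$ is what allows us to propagate relations.

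\begin{lemma}\label{recover}
For each label $w$, each wire $j\geq1$ and each $a\in A$, we have in $H$:
$$\lambda_aK(w,j)\lambda_a^{-1}\leq\langle\, t^{-1}K(w,j)t,\ P_{\{0,j\}}\,\rangle.$$
\end{lemma}

\begin{proof}
For $x\in K(w,j)$ and $\sigma\in P_j$, formula \eqref{eq:t} gives
$$[t^{-1}xt,\ \sigma|_{0=a}]=[\lambda_ax\lambda_a^{-1},\sigma]\,|_{0=a}.$$
By \eqref{eq:perfect}, the right hand group in the statement therefore contains $x'|_{0=a}$ for every $x'\in\lambda_aK(w,j)\lambda_a^{-1}$. Conjugating by $P_0$ gives $x'|_{0=a'}$ for all $a'\in A$, and the product of these is $x'$.
\end{proof}

\begin{lemma}\label{equiv}
After imposing finitely many relations, the basic gates extend to a homomorphism $F\to\wh H$ that is equivariant for $G\times\Sigma$, acting on $\wh H$ by conjugation.
\end{lemma}

\begin{proof}
We must make each basic gate commute with its stabilizer in $G\times\Sigma$. This stabilizer is generated by finitely many elements together with the $\sigma_j$ for $j\leq-1$ and $j\geq3$. Impose commutation with those finitely many elements, and with $\sigma_{-1}$ and $\sigma_3$.

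Let $\pi\in z\Sigma$ fix the wires $1$ and $2$, send $0$ to $3$, and send every other $j$ to $j+1$. Put $t'=t\pi^{-1}$. In $H_1$ we have
$$t^{-1}\sigma_jt=\sigma_{j-1}\quad(j\leq-1)\qquad t'^{-1}\sigma_jt'=\sigma_{j+1}\quad(j\geq3).$$
Impose that the basic pure gates commute with $t$ and $t'$. They then commute with all the required $\sigma_j$, so the pure gates are defined equivariantly in $\wh H$.

By Lemma \ref{recover} with $a=0$, each basic labelled gate is equal in $H$ to a word in pure gates with wires in $\{0,1\}$ and in the elements $t^{-1}xt$, where $x$ runs over the basic labelled gates. Impose these equalities. Suppose that all basic labelled gates commute with $\sigma_j$, where $j\leq-1$. Then every factor of these words commutes with $\sigma_{j-1}$, and hence so do the basic labelled gates. By induction they commute with $\sigma_j$ for all $j\leq-1$. Conjugating Lemma \ref{recover} by $\pi$ gives similar equalities with $t'$ and $\{1,3\}$ in place of $t$ and $\{0,1\}$. After imposing these, the same induction deals with $j\geq3$.
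\end{proof}

Let $\wh N_0$ be the image of $F$ in $\wh H$. We lift conjugation by $\lambda_a$ to an endomorphism $\wt\lambda_a$ of $F$ as follows. If $\lambda_a$ permutes the labels, then $\wt\lambda_a$ relabels the gates. If $\lambda_a=\tau_i$, then $\wt\lambda_a$ fixes the pure gates and the gates of colours other than $i$. It sends a gate $x$ with label $(g,i)$ and wire $j$ to a word in $F(\{(g,i),(g,i')\},j)$ representing $\tau_ix\tau_i^{-1}$. Such words exist by Lemma \ref{finite}(1), and we choose them $(G\times\Sigma)$-equivariantly.

Impose that $\sigma_1$ equals the pure gate exchanging the wires $1$ and $2$, so that $\Sigma\leq\wh N_0$. For each basic gate $x$, impose that $zxz^{-1}$ is the gate $x$ with its wires shifted, and that
\begin{equation}\label{eq:that}
t^{-1}xt=\prod_{a\in A}\big(\wt\lambda_a(\iota x)\big)|_{0=a},
\end{equation}
with the factors in a fixed order. By equivariance, both relations then hold for all gates.

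Next impose (R1) for $L\subseteq\{1\}\times\{1,2,3,4\}$ and $J=\{1,\ldots,5\}$. This takes finitely many relations, since $K(L,J)$ is finite. By equivariance, (R1) now holds in $\wh N_0$ whenever all labels in $L$ have the same first entry. In particular $\wh N_0$ is perfect. Impose also (R2) for wire $1$, for $g\in S$, and for labels $u,v$ with first entry $1$. This says that the lifts in question commute with $S$. So (R2) holds for these labels, for all wires and all $g\in G$.

\begin{lemma}\label{R4}
After imposing finitely many further relations, \textup{(R4)} holds in $\wh N_0$.
\end{lemma}

\begin{proof}
The known cases of (R1) give (R4) if one of the two gates is pure, or if their labels have the same first entry. So it suffices to prove that (R4) for the pair of labels $(w,w')$ implies (R4) for $(\mu w,w')$, whenever $\mu$ is one of the maps $\mu_{i,\gamma}$. Using $\Sigma$, we may assume that $p=3$, that the first gate has wire $1$, and that the second has wire $j\in\{1,2\}$.

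For $k\in\{1,2\}$, let $D(w,k,a)\leq\wh H$ be generated by two sets: the elements $t^{-1}(x|_{3=a})t$ for the gates $x$ with label $w$ and wire $k$, and the elements $x|_{3=a}$ for the pure gates $x$ with wires in $\{0,k\}$. The following statements are true in $H$:
\begin{enumerate}
\item $D(w,k,a)$ contains $x|_{3=a}$ for every gate $x$ with wire $k$ and label $w$ or $\mu w$.
\item $D(w,k,a)$ commutes with $x|_{3=a'}$ for every $a'\neq a$ and every pure gate $x$ with wires in $\{0,1,2\}$.
\end{enumerate}
The first follows by restricting Lemma \ref{recover} to the $t$-invariant set $\{c_3=a\}$. The second holds because the supports are disjoint. Neither statement involves $w'$, so together they amount to finitely many relations up to conjugation by $G$. Impose them.

Now (2) and the relations (R4) for $(w,w')$ show that $D(w,1,a)$ commutes with $D(w',j,a')$ when $a\neq a'$. By (1), this gives (R4) for $(\mu w,w')$.
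\end{proof}

No more relations will be imposed. Note that \eqref{eq:control} now holds in $\wh N_0$. Let $\overline N_0$ be the quotient of $\wh N_0$ by its centre.

\begin{lemma}\label{endo}
Each $\wt\lambda_a$ induces an endomorphism of $\overline N_0$.
\end{lemma}

\begin{proof}
By (R4), formula \eqref{eq:that} holds for all words $x\in F$. Suppose that $x$ is trivial in $\wh N_0$, and put $x_a=\wt\lambda_a(\iota x)$. Then $\prod_ax_a|_{0=a}=1$. So $x_a|_{0=a}$ is a product of elements controlled by values other than $a$, and by (R4) it commutes with $x'|_{0=a}$ for every word $x'$ avoiding wire $0$. Thus $[x_a,x']|_{0=a}=1$. The second part of \eqref{eq:control} gives $[x_a,x']|_{0=a'}=1$ for all $a'$, and the first part gives $[x_a,x']=1$. On any finite set of wires $\iota$ agrees with an element of $\Sigma$, so we conclude that $\wt\lambda_a(x)$ is central in $\wh N_0$.

Hence $\wt\lambda_a$ induces a homomorphism $\wh N_0\to\overline N_0$. It is surjective. This is clear for a relabelling, and for $\lambda_a=\tau_i$ the known cases of (R1) give $\wt\lambda_a^2(x)=x$ in $\wh N_0$ for each gate $x$. So it maps the centre of $\wh N_0$ into the centre of $\overline N_0$. The latter is trivial by Gr\"un's lemma, which says that a perfect group modulo its centre is centreless.
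\end{proof}

\begin{proof}[Proof of Proposition \ref{FP}]
We check that (R1)--(R3) hold in $\overline N_0$. By Lemma \ref{endo}, for any $\gamma_1,\ldots,\gamma_4\in G$ the relabelling $(g,i)\mapsto(g\gamma_i,i)$ preserves the relations of $\overline N_0$. The labels of a small pair have distinct colours, so all cases of (R1) and (R2) follow from the cases that were imposed.

Let $x$, $L$ and $M$ be as in (R3). Choose a colour $i$ of the type of $M$ that does not occur in $L$. For $g\in G$, put $w=(g,i)$ and $w'=(g,i')$. The pair $(L\cup\{w\},J)$ is small, so $x$ commutes with $M(w)$ by (R1). The endomorphism induced by $\tau_i$ fixes $x$, and carries $M(w)$ to the lift of $M(w+w')$ from $K(\{w,w'\},J)$. So $x$ commutes with this lift too. By \eqref{eq:add}, and since $w'=w+(w+w')$, the element $x$ commutes with $M(w')$. This proves (R3).

By Lemma \ref{R4} and Proposition \ref{pres}, every word that is trivial in $N_0$ is now trivial in $\overline N_0$. In other words, $\wh N_0\to N_0$ has central kernel. By Lemma \ref{schur} it is an isomorphism.

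In $\wh H$, the subgroup $\wh N_0$ contains $\Sigma$, is normalized by $G$ and $z$, and satisfies $t^{-1}\wh N_0t\leq\wh N_0$. As in Proposition \ref{exact}, the increasing union $\wh N=\bigcup_kt^k\wh N_0t^{-k}$ is normal, and every element of $\wh H$ lies in a coset $gz^it^j\wh N$. By that proposition, the kernel of $\wh H\to H$ lies in $\wh N$. Since $\wh N$ maps injectively to $H$, we have $\wh H\cong H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{exact}, \ref{HT}, \ref{MIF} and \ref{FP} give everything except the last sentence. For that, take $G$ finite, and suppose that $H$ is finitely presented and has a locally finite normal subgroup with quotient $G$ or $G\oplus\Z$. In the first case $H$ is finite. In the second, $H$ maps onto $\Z$ with locally finite kernel. By a theorem of Bieri and Strebel \cite[Theorem A]{BS}, a finitely presented group that maps onto $\Z$ is an HNN extension of a finitely generated subgroup of the kernel. Here this subgroup is finite, so $H$ is virtually free. Being amenable, it is virtually cyclic. In both cases $H$ satisfies a law, so it is not mixed identity free.
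\end{proof}

\section{The finitely generated case.}

Let $G$ be an infinite group with a finite symmetric generating set $S$ containing $1$, and write $|g|$ for word length. There are infinitely many $x\in G$ with $x^2\neq1$. Otherwise, given $g,h\in G$, we could choose $x$ so that $x$, $xg$, $xh$ and $xgh$ all have square $1$. Then $x$ inverts $g$, $h$ and $gh$, which forces $gh=hg$. But an infinite finitely generated abelian group contains $\Z$.

Choose $r_1$ so that $|S^{r_1}|\geq12$. Given $r_n$, choose $x_n$ with $|x_n|>2r_n$ and $x_n^2\neq1$, and put $r_{n+1}=r_n+2|x_n|$. Let
$$D_n=S^{r_n}\qquad T_n=\{1,x_n\}\qquad R_n=\bigcup_{m\geq n}T_nT_{n+1}\cdots T_m.$$
Multiplication embeds $D_n\times T_n$ in $D_{n+1}$. Hence it embeds $D_n\times R_n$ in $G$, and $R_n$ is infinite. For $\sigma\in\Alt(D_n)$, let $\sigma^{(n)}\in\Sym(G)$ send $dr$ to $\sigma(d)r$ for $d\in D_n$ and $r\in R_n$, and fix all other points. These permutations form a group $A_n\cong\Alt(D_n)$.

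Since $R_n=T_nR_{n+1}$, we have $\sigma^{(n)}=\overline\sigma^{(n+1)}$, where $\overline\sigma$ acts as a copy of $\sigma$ on each of $D_n$ and $D_nx_n$. So $A_n\leq A_{n+1}$. Also
\begin{equation}\label{eq:left}
g\sigma^{(n)}g^{-1}=(g\sigma g^{-1})^{(n)}\qquad\text{whenever }g\in G\text{ and }g\,\Supp(\sigma)\subseteq D_n.
\end{equation}

\begin{lemma}\label{gen}
For every $n$, we have $A_{n+1}\leq\langle G,A_n\rangle$.
\end{lemma}

\begin{proof}
Write $x=x_n$ and $T=T_n$. Let $P$ be the group of all $\sigma\in\Alt(D_{n+1})$ with $\sigma^{(n+1)}\in\langle G,A_n\rangle$. As $x^2\neq1$, we have $T\cap x^{-1}T=\{1\}$. Each left translate of $T$ meets $gT$ for only three elements $g$. Since $|D_n|\geq12$, we can therefore choose three-element subsets $I=\{1,b,c\}$ and $I'=\{1,b',c'\}$ of $D_n$ such that
$$IT\cap x^{-1}I'T=\{1\}.$$
By \eqref{eq:left}, $P$ contains $\alpha=\overline{(1\ b\ c)}$ and $x^{-1}\overline{(1\ b'\ c')}x$, whose supports are $IT$ and $x^{-1}I'T$. These supports meet in one point, so the commutator of the two permutations is a $3$-cycle. It moves two points of $I$ and one point $d\notin IT$. Its conjugates under $\langle\alpha\rangle$ generate $\Alt(I\cup\{d\})$, so $(1\ b\ c)\in P$.

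Conjugating by the elements $\overline\sigma$ gives $\Alt(D_n)\leq P$. By \eqref{eq:left}, $\Alt(gD_n)\leq P$ whenever $|g|\leq r_{n+1}-r_n$. These balls $gD_n$ cover $D_{n+1}$ and form a connected hypergraph, so $P=\Alt(D_{n+1})$ by (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fg}]
The group $N=\bigcup_nA_n$ is an increasing union of finite simple groups, so it is locally finite and simple. Since $SD_nT_n\subseteq D_{n+1}$, formula \eqref{eq:left} gives $sA_ns^{-1}\leq A_{n+1}$ for $s\in S$. Thus $G$ normalizes $N$. By Lemma \ref{gen}, the group $H=NG$ is generated by $S$ and the finite group $A_1$. It is highly transitive on $G$, because $A_n$ induces $\Alt(D_n)$ on $D_n$ and the sets $D_n$ exhaust $G$.

A nontrivial element of $A_n$ has infinite support, as $R_n$ is infinite. Moreover, each $f\in A_n$ fixes the infinite set $(D_{n+1}\setminus D_nT_n)R_{n+1}$ pointwise. So for $1\neq g\in G$, the product $gf$ moves every point of that set. It follows that $N\cap G$ is trivial, and that no nontrivial element of $H$ is finitely supported. By the theorem of Hull and Osin, $H$ is mixed identity free.
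\end{proof}

\end{document}
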